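\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jp}{\langle p\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Gomes--Patrizi theorem\\ on the obstacle mean-field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gomes and Patrizi showed that the stationary first-order obstacle mean-field game on the torus has a unique solution, with value function in $W^{1,\infty}\cap W^{2,2}$ and density in $L^\infty\cap W^{1,2}$. We give a short proof. We penalize only the transport equation, so that the approximate problem is a scalar elliptic equation in which the penalty has a favourable sign. All the uniform bounds then follow from two integrations by parts and a standard Moser iteration. The proof needs no upper bound on the growth of the coupling, so it also removes the dimension-dependent restriction in the original theorem.
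\end{abstract}

\section{Introduction}

Let $\T=\R^N/\mathbb Z^N$, $N\ge1$. Given an obstacle $\psi$ and a source $\gamma$, the obstacle mean-field game asks for a value function $u$ and a density $\theta>0$ such that
\begin{equation}\label{mfg}
\begin{cases}
H(Du,x)=g(\theta),\qquad u\le\psi &\text{in }\T,\\
-\dv\big(\theta H_p(Du,x)\big)\le\gamma &\text{in }\T,\\
-\dv\big(\theta H_p(Du,x)\big)=\gamma &\text{in }\{u<\psi\}.
\end{cases}
\end{equation}
By a \emph{solution} we mean a pair with $u$ Lipschitz that satisfies the first line almost everywhere and the other two in the sense of distributions. Write $\jp=(1+|p|^2)^{1/2}$. We assume the following, for some positive constants $\lambda,\Lambda,\theta_*,\kappa$.
\begin{itemize}
\item[(H)] $H\in C^\infty(\R^N\times\T)$ is nonnegative, and
\[
H_{pp}\ge\lambda\,\Id,\qquad |H_{pp}|\le\Lambda,\qquad |H_{px}|\le\Lambda\jp,\qquad |H_{xx}|\le\Lambda\jp^2 .
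\]
\item[(G)] $g\in C^\infty(0,\infty)$, $g'>0$, $g(\theta_*)=0$, and $\theta g'(\theta)\ge\kappa$ for all $\theta\ge\theta_*$.
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(H)} and \textup{(G)}, and let $\psi,\gamma\in C^\infty(\T)$ with $\gamma>0$. Then \eqref{mfg} has exactly one solution, and
\[
u\in W^{1,\infty}(\T)\cap W^{2,2}(\T),\qquad \theta\in L^\infty(\T)\cap W^{1,2}(\T).
\]
\end{theorem}

\subsection*{Previous results}

The problem was introduced by Gomes and Patrizi. Their main result \cite[Theorem 1.3]{GP} is the conclusion of Theorem~\ref{main}, presented for $\psi=0$ and $\gamma=1$. Their hypotheses on $H$ include (H). They assume that $g$ is smooth, $g'>0$, $g^{-1}(0)>0$, that $\theta g(\theta)$ is convex and superlinear, and that
\begin{equation}\label{old}
c\,\theta^{\alpha-1}\le g'(\theta)\le C\theta^{\alpha-1}+C\qquad\text{for some }\alpha\in[0,\alpha_0).
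\end{equation}
Here $\alpha_0=\infty$ if $N\le2$. Otherwise $2\alpha_0=(\alpha_0+1)\beta(\beta-1)$ with $\beta=\sqrt{N/(N-2)}$, so that $\alpha_0\sim1/(2N)$ for large $N$. The lower bound in \eqref{old} gives (G) with $\kappa=c\,\theta_*^\alpha$. Hence Theorem~\ref{main} contains their theorem.

The proof in \cite{GP} is the only one we know of. It puts a penalty $\beta_\eps(u)$ in the Hamilton--Jacobi equation and the adjoint term $\beta_\eps'(u)\theta$ in the transport equation. It then needs four separate estimates: a chain of integral bounds for $u$, $\theta$ and the penalty; a second-order estimate; a maximum principle bound for $\beta_\eps'(u)$; and an estimate obtained, following Evans \cite{E}, from the multiplier $\dv(\theta^qH_p)$. These feed a Moser iteration for $\theta$, which is closed using $\alpha<\alpha_0$. The arXiv version of \cite{GP} takes smooth solutions of the penalized system as given. A continuation argument for a related switching system, again under a restriction on $\alpha$, is in \cite{GP2}.

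Among related works, monotonicity methods give weak solutions for large classes of stationary games \cite{FG}, and games of optimal stopping with diffusion are studied in \cite{B}. De Filippis and Mingione \cite{DM} prove Lipschitz bounds for variational obstacle problems with polynomial or exponential growth. Their theorems concern integrands of the form $F(x,|Du|)$, a structure that (H) does not provide.

\subsection*{What is new}

The main contribution is a simpler proof. It rests on two choices.

First, we leave the Hamilton--Jacobi equation unchanged and add $e^{u/\eps}$ to the transport equation. This term has a good sign in both of our integrations by parts. So we never need a uniform pointwise bound for the penalty or its derivative, and the basic energy bound takes one line.

Second, we estimate powers of $|Du|$ in the measure $\theta\,dx$, instead of powers of $\theta$. One inequality, \eqref{key} below, then replaces both the second-order estimate and Evans's multiplier. We never have to compare $|Du|$ with a power of $\theta$, so there is no exponent condition and no case distinction on $N$ or $\alpha$.

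As a by-product, the restriction $\alpha<\alpha_0$, the upper bound in \eqref{old} and the convexity of $\theta g(\theta)$ are all unnecessary. For example, $g(\theta)=\theta^\alpha-1$ is allowed for every $\alpha>0$ in every dimension, and so is $g(\theta)=e^\theta-2$. The penalized system of \cite{GP}, which is the subject of Theorems 1.1 and 1.2 there, plays no role here.

The tools are classical. Eliminating the density to obtain an elliptic equation goes back to Evans \cite{E} for $g=\log$ and to Lions's lectures \cite{L}. Our two test functions are of the kind used by Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU}, and the iteration is Moser's \cite{M}. The case $q=0$ of \eqref{key} corresponds to \cite[Lemma 3.2]{GP}. Penalization and the uniqueness argument are standard for monotone variational inequalities \cite{KS}; in this setting the latter is the Lasry--Lions argument \cite{LL}, also used in \cite{GP}. We quote only the Sobolev embedding theorems and two textbook facts on linear elliptic equations, stated in Section~\ref{sec:ex}.

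\section{The penalized equation and its estimate}

Replacing $u$ by $u-\psi$ and $H(p,x)$ by $H(p+D\psi(x),x)$ preserves (H), with a new $\Lambda$. So we assume $\psi=0$. Integrating the bounds in (H) from $p=0$ and enlarging $\Lambda$, we also have
\begin{equation}\label{growth}
|H_p|\le\Lambda\jp,\qquad H+|H_x|\le\Lambda\jp^2 .
\end{equation}
By (G), $g(\theta)\to\infty$ as $\theta\to\infty$. Thus $m=g^{-1}$ is smooth and increasing on $[0,\infty)$, with $m\ge\theta_*$ there. The first equation in \eqref{mfg} says that $\theta=m(H(Du,x))$, so the flux $\theta H_p$ equals $A(Du,x)$, where
\begin{equation}\label{A}
A=m(H)H_p,\qquad A_p=m(H)H_{pp}+m'(H)\,H_p\otimes H_p\ge\theta_*\lambda\,\Id .
\end{equation}
For $0<\eps\le1$ we consider the elliptic equation
\begin{equation}\label{pen}
-\dv A(Du,x)+e^{u/\eps}=\gamma\qquad\text{in }\T .
\end{equation}

\begin{proposition}\label{est}
Every smooth solution of \eqref{pen} satisfies
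\[
\|u\|_{W^{1,\infty}}+\|D^2u\|_{L^2}\le C,
\]
where $C$ depends only on $N,\lambda,\Lambda,g$ and on upper bounds for $\|\gamma\|_{C^1}$ and $1/\min\gamma$.
\end{proposition}

\begin{proof}
The constants $c,C>0$ below depend only on these data. In particular they are independent of $\eps$ and of the exponent $q$. Integrals are over $\T$, repeated indices are summed, and $u_k,u_{kl},\theta_k$ denote partial derivatives. Put
\[
\theta=m(H(Du,x))\ge\theta_*,\qquad V=\langle Du\rangle\ge1,
\]
and note that $|DV|\le|D^2u|$. For $q\ge0$ let
\[
I_q=\int\theta V^q,\qquad E_q=\int V^q\Big(\theta|D^2u|^2+\frac{|D\theta|^2}{\theta}\Big).
\]

\medskip\noindent\emph{Step 1: the test function $-\dv(V^qDu)$.} We claim that
\begin{equation}\label{key}
E_q\le C(q+1)^4I_{q+2}\qquad(q\ge0).
\end{equation}
The Jacobian of $p\mapsto\jp^qp$ is the symmetric matrix $B=\jp^q\,\Id+q\jp^{q-2}p\otimes p$. It satisfies
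\[
B\ge\jp^q\,\Id,\qquad |B|+\jp|D_pB|\le C(q+1)^2\jp^q .
\]
From now on $B$ is evaluated at $Du$. Differentiate \eqref{pen} in $x_k$, multiply by $V^qu_k$, and integrate by parts. The penalty contributes $\int\eps^{-1}e^{u/\eps}V^q|Du|^2\ge0$, which we drop. This leaves
\begin{equation}\label{test1}
\int\partial_k(\theta H_{p_i})\,B_{kl}u_{li}\le\int V^qD\gamma\cdot Du\le CI_{q+2}.
\end{equation}
Differentiating $H(Du,x)=g(\theta)$ gives $H_{p_i}u_{li}=g'(\theta)\theta_l-H_{x_l}$. Hence the integrand on the left of \eqref{test1} equals
\[
\theta\tr\big(H_{pp}\,D^2u\,B\,D^2u\big)+g'(\theta)\,BD\theta\cdot D\theta
+\theta H_{p_ix_k}B_{kl}u_{li}-\theta_kB_{kl}H_{x_l}.
\]
By (H) and (G), the first two terms are at least $\lambda\theta V^q|D^2u|^2$ and $\kappa V^q|D\theta|^2/\theta$. We integrate the last term by parts and obtain
\[
cE_q\le CI_{q+2}-\int\theta\Big[H_{p_ix_k}B_{kl}u_{li}
+\big(H_{x_l}\,\partial_{p_j}B_{kl}+B_{kl}H_{x_lp_j}\big)u_{jk}+B_{kl}H_{x_lx_k}\Big].
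\]
By (H) and \eqref{growth}, the bracket is at most $C(q+1)^2(V^{q+1}|D^2u|+V^{q+2})$ in absolute value. The Cauchy--Schwarz inequality gives
\[
E_q\le C(q+1)^2\big(E_q^{1/2}I_{q+2}^{1/2}+I_{q+2}\big),
\]
and \eqref{key} follows from Young's inequality.

\medskip\noindent\emph{Step 2: the test function $uV^q$.} We have the pointwise bounds
\[
A(Du,x)\cdot Du\ge c\,\theta V^2-C,\qquad
u\,(e^{u/\eps}-\gamma)\ge u\,(e^u-\gamma)\ge c|u|-C .
\]
For the first, $H_p\cdot p\ge\lambda|p|^2-\Lambda|p|\ge\frac\lambda2\jp^2$ when $|p|\ge R=R(\lambda,\Lambda)$, while $\theta$, $V$ and $A$ are bounded where $|Du|\le R$, by \eqref{growth}. The second uses $\eps\le1$ and $\min\gamma>0$.

Multiply \eqref{pen} by $uV^q$ and integrate by parts:
\[
\int V^q\big[A\cdot Du+u\,(e^{u/\eps}-\gamma)\big]=-q\int uV^{q-1}A\cdot DV .
\]
Since $|A|\le\Lambda\theta V$, it follows that
\begin{equation}\label{test2}
I_{q+2}+\int|u|\le C\int V^q+CqM\int\theta V^q|D^2u|,\qquad\text{where } M=1+\|u\|_{L^\infty}.
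\end{equation}
For $q=0$ this is the energy bound
\begin{equation}\label{energy}
I_2+\|u\|_{L^1}\le C .
\end{equation}
For $q\ge2$, Cauchy--Schwarz and \eqref{key} give
\[
\int\theta V^q|D^2u|\le E_{q-2}^{1/2}I_{q+2}^{1/2}\le Cq^2I_q^{1/2}I_{q+2}^{1/2}.
\]
Also $\int V^q\le CI_q\le CI_q^{1/2}I_{q+2}^{1/2}$. So \eqref{test2} yields
\begin{equation}\label{gain}
I_{q+2}\le Cq^6M^2I_q\qquad(q\ge2).
\end{equation}

\medskip\noindent\emph{Step 3: $u$ is bounded.} Let $r=2N+2$. Starting from \eqref{energy} and using \eqref{gain} for $q=2,4,\dots,2N$, we get $I_r\le CM^{2N}$. Since $r>N$, Morrey's inequality gives
\[
M\le1+\|u\|_{L^1}+C\|Du\|_{L^r}\le C+CI_r^{1/r}\le CM^{N/(N+1)} .
\]
Therefore $M\le C$.

\medskip\noindent\emph{Step 4: $Du$ is bounded.} Let $\chi=1+1/N$, so that $W^{1,2}(\T)\subset L^{2\chi}(\T)$ in every dimension. For $q\ge2$, the function $f=(\theta V^q)^{1/2}$ satisfies
\[
\int f^2=I_q,\qquad \int|Df|^2\le q^2E_q,\qquad \int f^{2\chi}\ge\theta_*^{\chi-1}I_{\chi q}.
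\]
Sobolev's inequality, \eqref{key} and \eqref{gain} now give
\[
I_{\chi q}^{1/\chi}\le C(I_q+q^2E_q)\le Cq^6I_{q+2}\le Cq^{12}I_q .
\]
Take $q$-th roots and iterate along $q_n=2\chi^n$. As $\sum_n q_n^{-1}\log(Cq_n^{12})$ converges, we find
\[
\theta_*^{1/q_n}\|V\|_{L^{q_n}}\le I_{q_n}^{1/q_n}\le CI_2^{1/2}\le C .
\]
Letting $n\to\infty$ gives $\|V\|_{L^\infty}\le C$. Finally, $\theta_*\|D^2u\|_{L^2}^2\le E_0\le CI_2\le C$ by \eqref{key} and \eqref{energy}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:ex}

\subsection*{Solving the penalized equation}

This is the usual continuity method. We use two facts about linear, uniformly elliptic equations on $\T$.
\begin{itemize}
\item \emph{De Giorgi--Nash} \cite[Theorem 8.24]{GT}. If $a$ and $F$ are bounded and $v\in W^{1,2}$ solves $-\dv(aDv)=\dv F$, then $\|v\|_{C^{0,\sigma}}\le C(\|v\|_{L^2}+\|F\|_{L^\infty})$. Here $\sigma\in(0,1)$ and $C$ depend only on $N$ and the ellipticity bounds of $a$.
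\item \emph{Schauder} \cite[Chapter 6]{GT}. Let $Lv=-a_{ij}v_{ij}+b_iv_i+dv$ have $C^{n,\sigma}$ coefficients, $n\ge0$. If $v\in C^2$ and $Lv\in C^{n,\sigma}$, then $v\in C^{n+2,\sigma}$ and $\|v\|_{C^{n+2,\sigma}}\le C(\|v\|_{L^\infty}+\|Lv\|_{C^{n,\sigma}})$. Here $C$ depends only on $N,n,\sigma$, the ellipticity and the norms of the coefficients. If $d>0$, then $L\colon C^{2,\sigma}\to C^{0,\sigma}$ is invertible.
\end{itemize}

Fix $\eps$. For $t\in[0,1]$, consider \eqref{pen} with $H$ and $\gamma$ replaced by
\[
tH+(1-t)|p|^2\qquad\text{and}\qquad t\gamma+1-t .
\]
We suppress $t$ from the notation. Proposition~\ref{est} applies to these data with a constant independent of $t$. Let $S$ be the set of $t$ for which there is a solution in $C^{2,1/2}(\T)$. Every such solution is smooth, by repeated use of Schauder's theorem on
\begin{equation}\label{nondiv}
-A^i_{p_j}(Du,x)\,u_{ij}=A^i_{x_i}(Du,x)+\gamma-e^{u/\eps}.
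\end{equation}

We have $0\in S$, with $u=0$. The set $S$ is open in $[0,1]$ by the implicit function theorem, because the linearized operator $v\mapsto-\dv(A_pDv)+\eps^{-1}e^{u/\eps}v$ is invertible.

To see that $S$ is closed, note that the solutions are bounded in $C^1$, uniformly in $t$, by Proposition~\ref{est}. By \eqref{A}, the matrices $A_p(Du,x)$ are therefore uniformly bounded and elliptic. Each derivative $v=u_k$ solves
\[
-\dv(A_pDv)=\dv\big(A_{x_k}+(\gamma-e^{u/\eps})\mathbf e_k\big),
\]
where $\mathbf e_k$ is the $k$-th coordinate vector. So the De Giorgi--Nash theorem bounds $Du$ in $C^{0,\sigma}$. Schauder's estimate, applied twice to \eqref{nondiv}, then bounds $u$ in $C^{3,\sigma}$, uniformly in $t$. By the Arzel\`a--Ascoli theorem, $S$ is closed. Hence $1\in S$, and \eqref{pen} has a smooth solution $u^\eps$.

\subsection*{Existence}

By Proposition~\ref{est} and the Arzel\`a--Ascoli and Rellich theorems, there are a sequence $\eps\to0$ and a function $u\in W^{1,\infty}\cap W^{2,2}$ such that $u^\eps\to u$ uniformly and $Du^\eps\to Du$ boundedly and almost everywhere. Therefore, in the sense of distributions,
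\[
e^{u^\eps/\eps}=\gamma+\dv A(Du^\eps,x)\longrightarrow\gamma+\dv A(Du,x).
\]
The left side is positive, and it tends to zero locally uniformly in $\{u<0\}$. So the limit is nonnegative and vanishes in $\{u<0\}$. Moreover $\int e^{u^\eps/\eps}=\int\gamma$ for every $\eps$, which together with uniform convergence forces $u\le0$.

Thus $u$ and $\theta=m(H(Du,x))$ solve \eqref{mfg}. Since $Du\in L^\infty\cap W^{1,2}$, the chain rule gives $\theta\in L^\infty\cap W^{1,2}$.

\subsection*{Uniqueness}

Let $(u,\theta)$ be any solution. Then $\theta=m(H(Du,x))$, and $\mu=\gamma+\dv A(Du,x)$ is a nonnegative distribution, hence a measure. It is supported in $\{u=0\}$. Its mass is $\int\gamma>0$, so this set is nonempty and $\max u=0$. By mollification,
\[
\int\varphi\,d\mu=\int\big(\gamma\varphi-A(Du,x)\cdot D\varphi\big)\qquad\text{for every Lipschitz }\varphi .
\]
Let $(\tilde u,\tilde\theta)$ be a second solution, with measure $\tilde\mu$, and take $\varphi=u-\tilde u$. By \eqref{A},
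\begin{align*}
\theta_*\lambda\int|D\varphi|^2&\le\int\big(A(Du,x)-A(D\tilde u,x)\big)\cdot D\varphi\\
&=\int\varphi\,d\tilde\mu-\int\varphi\,d\mu=\int u\,d\tilde\mu+\int\tilde u\,d\mu\le0 .
\end{align*}
So $u-\tilde u$ is constant. Both functions have maximum $0$, so $u=\tilde u$, and then $\theta=\tilde\theta$. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
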